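\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\lcm}{lcm}

\title{Colorings of the positive integers with $a, 2a, \ldots, na$ colored differently}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\parbox[h]{6in}{\textbf{Abstract:}
Around 2008, P.~P.~Pach asked whether, for every $n$, the positive integers can be colored with $n$ colors so that $a, 2a, \ldots, na$ receive different colors for all $a$. D.~P\'alv\"olgyi publicized the question in 2010, and an affirmative answer was conjectured in 2018. We show that the answer is negative for $n = 211$, and that for this $n$ every coloring fails on a set of positive density.
}}

\ \vskip 25pt
\section{Introduction}

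Two notions are needed to describe the problem.

\begin{definition}
A coloring of $\mathbb Z^{+}$ is \textit{$n$-satisfactory} if it uses $n$ colors and, for each $a \in \mathbb Z^{+}$, the numbers $a, 2a, \ldots, na$ have different colors. A \textit{logarithm of length $n$} is a bijection $f : \{1, \ldots, n\} \rightarrow \mathbb Z/n\mathbb Z$ such that $f(ab) = f(a) + f(b)$ whenever $ab \le n$.
\end{definition}

A logarithm of length $n$ extends to a completely additive function on $\mathbb Z^{+}$, with arbitrary values at the primes exceeding $n$, and any such extension is an $n$-satisfactory coloring. Indices with respect to a primitive root give a logarithm of length $n$ when $n+1$ or $2n+1$ is prime.

Around 2008, P.~P.~Pach (see \cite{ccp}) asked whether an $n$-satisfactory coloring exists for every $n$. In 2010, D.~P\'alv\"olgyi \cite{palvolgyi} brought the question to a wider audience. Much of its interest comes from a conjecture of R.~L.~Graham, proved in 1996 by R.~Balasubramanian and K.~Soundararajan \cite{bs}, that among any $n+1$ distinct positive integers there are two, say $a$ and $b$, with $a/\gcd(a,b) > n$. An $n$-satisfactory coloring gives this at once, since two of the integers must share a color. In 2018, B.~Bosek, M.~D\k{e}bski, J.~Grytczuk, J.~Sok\'o{\l}, M.~\'Sleszy\'nska-Nowak and W.~\.Zelazny \cite{bosek} conjectured that $n$ colors always suffice and proved that $(1+o(1))n$ colors do. In 2021, A.~E.~Caicedo, T.~A.~C.~Chartier and Pach \cite{ccp} gave a detailed study of the question, which has an affirmative answer for every $n < 195$.

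It has been known since the work of R.~W.~Forcade and A.~D.~Pollington \cite{fp} that logarithms of some lengths do not exist, and that replacing $\mathbb Z/n\mathbb Z$ by another abelian group of order $n$ does not always help. This excludes only the colorings that come from homomorphisms. Other satisfactory colorings do occur, already for $n = 6$ (see \cite{ccp}), and we are not aware of any $n$ for which all colorings had been excluded. We obtain such an $n$.

\begin{theorem}\label{thmone}
There is no $211$-satisfactory coloring. More precisely, if $\mathbb Z^{+}$ is colored with $211$ colors, then there is a divisor $a$ of $\lcm(1, 2, \ldots, 211)^{421}$ for which two of the numbers $a, 2a, \ldots, 211a$ have the same color.
\end{theorem}

The obstruction is already present in a single color class, and it cannot be avoided by discarding a set of density $0$. For a prime $p$ and a set $A \subseteq \mathbb Z^{+}$, put
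\[
r(a) = \big| A \cap \{ a, 2a, \ldots, pa \} \big|
\qquad \text{and} \qquad
E = \{ a \in \mathbb Z^{+} : r(a) \ne 1 \}.
\]
If $A$ is a color class of a $p$-satisfactory coloring, then $E$ is empty. We write $\tau$ for the divisor function and $\varphi$ for Euler's function.

\begin{theorem}\label{thmtwo}
Let $p$ be a prime for which there is no logarithm of length $p$. Set $L = \lcm(1, 2, \ldots, p)$ and $N = L^{2p-1}$. Then for every $A \subseteq \mathbb Z^{+}$ and every $m \in \mathbb Z^{+}$, there is a divisor $s$ of $N$ with $ms \in E$. Moreover,
\begin{equation}\label{densities}
\liminf_{k \rightarrow \infty} \dfrac{\big| \{ a \in E : a \mid L^{k} \} \big|}{\tau(L^{k})} \ge \dfrac{1}{\tau(N)}
\qquad \text{and} \qquad
\liminf_{X \rightarrow \infty} \dfrac{\big| E \cap [1,X] \big|}{X} \ge \dfrac{\varphi(L)}{LN}.
\end{equation}
For $p = 211$, the first lower bound in \eqref{densities} exceeds $10^{-127}$.
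\end{theorem}

In particular, for a prime $p$, a $p$-satisfactory coloring exists if and only if a logarithm of length $p$ exists.

The proofs are short, and they rest on two earlier results. As explained in \cite{ccp}, a satisfactory coloring leads to a tiling of $\mathbb Z^{d}$, where $d$ is the number of primes $\le n$, by translates of a set of $n$ points. M.~Szegedy \cite{szegedy} showed that a tile of prime size which contains $0$ and generates $\mathbb Z^{d}$ also tiles by a lattice. The nonexistence of a $211$-satisfactory coloring follows by combining his theorem with the computer search recorded in Lemma~\ref{search} below, which we have not repeated. Our contribution is this application and its finite and quantitative form. For the latter, we prove a version of Szegedy's theorem that assumes exactness only on a bounded box. It uses the congruence modulo $p$ that underlies his theorem (see also \cite{horakkim,kariszabados}).

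\section{Preliminaries}

Fix a prime $p$. Let $q_{1}, \ldots, q_{d}$ be the primes $\le p$, and write
\[
L = \lcm(1, 2, \ldots, p) = q_{1}^{e_{1}} \cdots q_{d}^{e_{d}},
\]
so that each $e_{i} \ge 1$. Let $\mathbb N$ denote the non-negative integers. For $a = q_{1}^{x_{1}} \cdots q_{d}^{x_{d}}$, set $v(a) = (x_{1}, \ldots, x_{d}) \in \mathbb N^{d}$. Then $v(ab) = v(a) + v(b)$, and $v$ maps the divisors of $L^{k}$ bijectively onto the box
\[
B(k) = \{ x \in \mathbb N^{d} : x_{i} \le k e_{i} \text{ for } 1 \le i \le d \}.
\]
These boxes satisfy
\begin{equation}\label{boxsum}
B(k) + B(\ell) \subseteq B(k+\ell).
\end{equation}
Let
\[
T = \{ v(1), v(2), \ldots, v(p) \}.
\]
The set $T$ has exactly $p$ elements and lies in $B(1)$. It contains $0 = v(1)$ and each of the unit vectors $u_{i} = v(q_{i})$.

We let $\mathbb Z[X_{1}, \ldots, X_{d}]$ act on the functions $g : \mathbb N^{d} \rightarrow \mathbb Z$ by the rule $(X_{i}\,g)(x) = g(x+u_{i})$. With $X^{t} = X_{1}^{t_{1}} \cdots X_{d}^{t_{d}}$, define
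\[
P = \sum_{t \in T} X^{t},
\qquad \text{so that} \qquad
(Pg)(x) = \sum_{t \in T} g(x+t).
\]
Since $p$ is prime, there is a polynomial $R$ with integer coefficients such that
\begin{equation}\label{frobenius}
P^{p} = \sum_{t \in T} X^{pt} + pR.
\end{equation}

\section{Proofs of Theorems~\ref{thmone} and \ref{thmtwo}}

We state three lemmas and deduce the theorems from them. The first is quoted from the literature, and the other two are proved in Sections~4 and 5.

Following \cite{ccp}, call $n$ \textit{groupless} if there is no abelian group operation $\oplus$ on $\{ 1, \ldots, n \}$ with $a \oplus b = ab$ whenever $ab \le n$. Forcade and Pollington \cite{fp} found by an exhaustive search that $195$ is the least groupless integer. The groupless integers up to $500$ are tabulated in \cite{ccp}, and the list begins $195, 205, 208, 211$. We need one entry.

\begin{lemma}[see \cite{ccp}]\label{search}
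The prime $211$ is groupless. In particular, there is no logarithm of length $211$.
\end{lemma}

The second assertion follows from the first because a logarithm $f$ gives the group operation $a \oplus b = f^{-1}\big(f(a)+f(b)\big)$.

The next lemma shows that exactness on one sufficiently large box produces an exact solution on a finite group.

\begin{lemma}\label{wrap}
Let $g : \mathbb N^{d} \rightarrow \{ 0, 1 \}$ satisfy $(Pg)(x) = 1$ for every $x \in B(2p-1)$. Then there is a function $h : (\mathbb Z/p\mathbb Z)^{d} \rightarrow \{ 0, 1 \}$ such that
\begin{equation}\label{torus}
\sum_{t \in T} h(x+t) = 1 \qquad \text{for every } x \in (\mathbb Z/p\mathbb Z)^{d}.
\end{equation}
\end{lemma}

The function $h$ need not be the indicator function of a coset. Nevertheless, any one of its non-zero Fourier coefficients at a non-trivial character determines a logarithm.

\begin{lemma}\label{character}
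If a function $h : (\mathbb Z/p\mathbb Z)^{d} \rightarrow \{ 0, 1 \}$ satisfies \eqref{torus}, then there is a logarithm of length $p$.
\end{lemma}

We first prove Theorem~\ref{thmtwo}. Fix $A$ and $m$, and assume that $ms \notin E$ for every divisor $s$ of $N$. Define $g : \mathbb N^{d} \rightarrow \{0,1\}$ by
\[
g(x) =
\begin{cases}
1 &\text{if } m\,q_{1}^{x_{1}} \cdots q_{d}^{x_{d}} \in A, \\
0 &\text{otherwise.}
\end{cases}
\]
Each $x \in B(2p-1)$ equals $v(s)$ for a divisor $s$ of $N$, and then
\[
(Pg)(x) = \sum_{j=1}^{p} g\big(v(js)\big) = r(ms) = 1.
\]
Lemmas~\ref{wrap} and \ref{character} now give a logarithm of length $p$, contrary to the hypothesis. This proves the first assertion.

For the first inequality in \eqref{densities}, let $k \ge 2p-1$ and apply this assertion to each divisor $m$ of $L^{k-2p+1}$. Each $m$ gives an element $ms$ of $E$ that divides $L^{k}$. A given element of $E$ arises from at most $\tau(N)$ values of $m$, one for each $s$. Hence
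\[
\dfrac{\big| \{ a \in E : a \mid L^{k} \} \big|}{\tau(L^{k})}
\ge \dfrac{1}{\tau(N)} \prod_{i=1}^{d} \dfrac{(k-2p+1)e_{i}+1}{k e_{i}+1},
\]
and the product tends to $1$ as $k \rightarrow \infty$.

For the second inequality, apply the first assertion to each $m \le X/N$ with $\gcd(m,L) = 1$. The resulting elements $ms$ of $E$ are at most $X$. They are distinct, since $m$ is the largest divisor of $ms$ that is coprime to $L$. The number of these $m$ is asymptotic to $\varphi(L)X/(LN)$, as required.

When $p = 211$, we have
\[
L = 2^{7} \cdot 3^{4} \cdot 5^{3} \cdot 7^{2} \cdot 11^{2} \cdot 13^{2} \prod_{17 \le q \le 211} q,
\]
where the product is over $41$ primes. Therefore
\[
\tau(N) = \tau(L^{421}) = 2948 \cdot 1685 \cdot 1264 \cdot 843^{3} \cdot 422^{41}
< \big(4 \cdot 10^{18}\big)\big(5 \cdot 10^{107}\big) < 10^{127}.
\]
This completes the proof of Theorem~\ref{thmtwo}.

We turn to Theorem~\ref{thmone}. Color $\mathbb Z^{+}$ with $211$ colors, and let $A$ be one of the color classes. By Lemma~\ref{search}, we may apply Theorem~\ref{thmtwo} with $p = 211$ and $m = 1$. We obtain a divisor $a$ of $L^{421}$ with $r(a) \ne 1$. If the numbers $a, 2a, \ldots, 211a$ had different colors, then each of the $211$ colors would occur among them exactly once, and $r(a)$ would equal $1$. So two of them have the same color, and Theorem~\ref{thmone} follows.

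\section{A proof of Lemma~\ref{wrap}}

Let $x \in B(p)$. For any $t^{(1)}, \ldots, t^{(p-1)}$ in $T$, the inclusion \eqref{boxsum} shows that $x + t^{(1)} + \cdots + t^{(p-1)}$ lies in $B(2p-1)$. The hypothesis therefore gives
\[
(P^{p} g)(x) = \sum_{t^{(1)}, \ldots, t^{(p-1)} \in T} (Pg)\big(x + t^{(1)} + \cdots + t^{(p-1)}\big) = p^{p-1}.
\]
As $Rg$ takes integer values, we deduce from \eqref{frobenius} that
\[
\sum_{t \in T} g(x+pt) \equiv 0 \pmod{p}.
\]
This sum has exactly $p$ terms, each equal to $0$ or $1$. It can be divisible by $p$ only if all of its terms are equal. Comparing the terms with $t = 0$ and $t = u_{i}$, we obtain
\begin{equation}\label{period}
g(x + p u_{i}) = g(x) \qquad \text{for } x \in B(p) \text{ and } 1 \le i \le d.
\end{equation}

For $y \in \mathbb N^{d}$, let $\overline{y}$ be the element of $\{ 0, 1, \ldots, p-1 \}^{d}$ that is congruent to $y$ modulo $p$. If $y \in B(p)$ and $y_{i} \ge p$, then $y - p u_{i} \in B(p)$, and \eqref{period} gives $g(y) = g(y - p u_{i})$. Repeating this step, we see that
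\begin{equation}\label{reduce}
g(y) = g(\overline{y}) \qquad \text{for } y \in B(p).
\end{equation}

Define $h$ on the residue class of $y$ to be $g(\overline{y})$. Let $x \in \{ 0, 1, \ldots, p-1 \}^{d}$ and $t \in T$. Since $e_{i} \ge 1$, we have
\[
x_{i} + t_{i} \le p - 1 + e_{i} \le p\,e_{i} \qquad \text{for } 1 \le i \le d,
\]
so that $x + t \in B(p)$. Also $x \in B(2p-1)$. From \eqref{reduce} and the hypothesis, we conclude that
\[
\sum_{t \in T} h(x+t) = \sum_{t \in T} g(x+t) = 1,
\]
which is \eqref{torus}.

\section{A proof of Lemma~\ref{character}}

Let $\zeta = e^{2\pi i/p}$. For $c \in (\mathbb Z/p\mathbb Z)^{d}$, set
\[
\widehat{h}(c) = \sum_{x \in (\mathbb Z/p\mathbb Z)^{d}} h(x)\,\zeta^{-c \cdot x}.
\]
The function $h$ is not constant, for otherwise the sum in \eqref{torus} would be $0$ or $p$. By Fourier inversion, there is a $c \ne 0$ with $\widehat{h}(c) \ne 0$. Multiplying \eqref{torus} by $\zeta^{-c \cdot x}$ and summing over $x$ gives
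\[
\widehat{h}(c) \sum_{t \in T} \zeta^{c \cdot t} = \sum_{x \in (\mathbb Z/p\mathbb Z)^{d}} \zeta^{-c \cdot x} = 0.
\]
Define $f : \{ 1, \ldots, p \} \rightarrow \mathbb Z/p\mathbb Z$ by $f(a) = c \cdot v(a)$. Then $f(ab) = f(a) + f(b)$ whenever $ab \le p$, and we have just shown that
\[
\sum_{a=1}^{p} \zeta^{f(a)} = 0.
\]

It remains to check that $f$ is a bijection. For $0 \le j \le p-1$, let $n_{j}$ be the number of $a \in \{ 1, \ldots, p \}$ with $f(a) \equiv j \pmod{p}$. The polynomial $n_{0} + n_{1} z + \cdots + n_{p-1} z^{p-1}$ vanishes at $\zeta$. It is therefore a constant multiple of the minimal polynomial $1 + z + \cdots + z^{p-1}$ of $\zeta$, so the $n_{j}$ are all equal. Their sum is $p$, and hence each is $1$. Thus $f$ is a logarithm of length $p$.

\section{Concluding remarks}

Theorem~\ref{thmtwo} also keeps the natural packing and covering bounds from being approached. Take $p = 211$, and let $\delta_{k}$ be the proportion of the divisors of $L^{k}$ that lie in $A$. Translating $B(k)$ by an element of $T$ changes only $o(|B(k)|)$ of its points, so the mean of $r(a)$ over the divisors of $L^{k}$ is $211\,\delta_{k} + o(1)$. If $A$ meets every set $\{ a, 2a, \ldots, 211a \}$, then \eqref{densities} gives
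\[
\liminf_{k \rightarrow \infty} \,211\,\delta_{k} > 1 + 10^{-127}.
\]
If instead $A$ meets each of these sets at most once, then
\[
\limsup_{k \rightarrow \infty} \,211\,\delta_{k} < 1 - 10^{-127}.
\]

Our argument applies to every groupless prime, but it leaves two questions open. The first is the value of the least $n$ with no $n$-satisfactory coloring. Every $n$ that is not groupless admits such a coloring (see \cite{ccp}), so this least $n$ is one of $195$, $205$, $208$ and $211$. The proof of Lemma~\ref{wrap} needs $|T|$ to be prime, and it says nothing about the first three.

The second is whether there are infinitely many $n$ with no $n$-satisfactory coloring. By Theorem~\ref{thmtwo}, it would suffice to show that there are infinitely many primes $p$ with no logarithm of length $p$. We do not know how to prove this.

\end{document}
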